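\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A short proof of the inelasticity of two soliton collision\\ for the quartic gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collision of a soliton $Q_{c_1}$ with a much smaller soliton $Q_{c_2}$ for the equation
$\partial_t u+\partial_x(\partial_x^2u+u^4)=0$. Martel and Merle proved that this collision is inelastic, and bounded from above and below the residue and the changes of speed. We give a short proof of their theorem, with all its estimates.

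The approximate solution is written so that its error is an exact space derivative. Such an error does not accumulate over the duration of the collision. As a result, three scalar equations replace the hierarchy of coupled systems of the original proof. The sign of the coefficient responsible for inelasticity follows from scaling and two elementary inequalities, and a single monotonicity formula connects the collision with $t=\pm\infty$.
\end{abstract}

\section{Introduction}

This paper deals with the quartic generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\partial_t u+\partial_x(\partial_x^2u+u^4)=0,\qquad t,x\in\R .
\end{equation}
By Kenig, Ponce and Vega \cite{KPV}, the equation is globally well-posed in $H^1(\R)$, and higher regularity persists. The quantities
\[
M(u)=\frac12\int u^2,\qquad E(u)=\int\Big(\frac12u_x^2-\frac15u^5\Big)
\]
are conserved, and together they bound the $H^1$ norm. The solitons are the solutions $Q_s(x-x_0-st)$, $s>0$, where
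\[
Q_s(x)=s^{\frac13}Q(\sqrt s\,x),\qquad Q(x)=\Big(\frac{5}{2\cosh^2(\frac32x)}\Big)^{\frac13},\qquad Q''+Q^4=Q .
\]

\begin{definition}\label{DEF}
An $H^1$ solution $u$ is an \emph{asymptotic $2$-soliton at $-\infty$} with speeds $c_1>c_2>0$ if, for some functions $x_1(t)$, $x_2(t)$,
\begin{equation}\label{in}
\lim_{t\to-\infty}\|u(t)-Q_{c_1}(\cdot-x_1(t))-Q_{c_2}(\cdot-x_2(t))\|_{H^1}=0 .
\end{equation}
The definition at $+\infty$ is analogous. A \emph{pure $2$-soliton} is an asymptotic $2$-soliton at both ends, possibly with different speeds.
\end{definition}

\subsection{Known results on solitons and their collisions}

\noindent\emph{a. Large time behavior without collision.}
Martel \cite{Ma} proved that for any $x_1^-,x_2^-\in\R$, exactly one solution satisfies \eqref{in} with $x_j(t)=x_j^-+c_jt$. We shall use two stability theorems of Martel and Merle. The first one concerns a single soliton.

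\begin{thmA}[\cite{MMrev}]
If $\alpha=\|u(0)-Q\|_{H^1}$ is small enough, there exist $\lambda=1+O(\alpha)$ and a $C^1$ function $\xi(t)$ such that $\xi'(t)\to\lambda$ and $\|u(t)-Q_\lambda(\cdot-\xi(t))\|_{H^1(x>t/10)}\to0$ as $t\to+\infty$.
\end{thmA}

The second one refines \cite{MMT}. It concerns two solitons which are already separated and move away from each other. Set
\[
T=c^{-\frac12-\frac1{100}},\qquad \|f\|_{H^1_c}^2=\|f'\|_{L^2}^2+c\|f\|_{L^2}^2 .
\]

\begin{thmB}[\cite{MMas}]
For any $K_0>0$ there is $K>0$ such that the following holds for $c>0$ small enough. Let $u$ be an $H^1$ solution such that, for some $t_1\in\R$ and $X\in[\frac12T,\frac32T]$,
\[
\|u(t_1)-Q(\cdot-X)-Q_c\|_{H^1}\le K_0c^{\frac{11}{12}},\qquad \int_{x>0}x^2u^2(t_1,x)\,dx<\infty .
\]
\begin{enumerate}
\item Stability. There exist $C^1$ functions $\rho_1,\rho_2$ with $|\rho_1(t_1)-X|+|\rho_2(t_1)|\le1$ such that, for all $t\ge t_1$,
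\[
\|u(t)-Q(\cdot-\rho_1(t))-Q_c(\cdot-\rho_2(t))\|_{H^1_c}\le Kc^{\frac{11}{12}},\qquad |\rho_1'(t)-1|+|\rho_2'(t)|\le\tfrac1{10}.
\]
\item Convergence. There exist $c_j^+$, $x_j^+$ with $|c_1^+-1|\le Kc^{\frac{11}{12}}$ and $|c_2^+/c-1|\le Kc^{\frac13}$ such that, as $t\to+\infty$, $\rho_j(t)-c_j^+t\to x_j^+$ and, for any $b\in\R$,
\[
\|u(t)-Q_{c_1^+}(\cdot-\rho_1(t))-Q_{c_2^+}(\cdot-\rho_2(t))\|_{H^1(x>\frac{ct}{10}-b)}\to0 .
\]
\end{enumerate}
\end{thmB}

This is the case $\alpha=K_0c^{1/3}$ of Propositions 2, 4, 5 and Claim 2.1 in the arXiv version of \cite{MMas}. The constant $b$ only reflects that $t_1$ is arbitrary. Theorems A and B are also external inputs of the original proof. They give no information on the collision, nor on whether a residue exists.

\medskip

\noindent\emph{b. Collisions.}
For the nonlinearities $u^2$ and $u^3$, pure $2$-solitons are explicit (see e.g. Hirota \cite{Hi}). For \eqref{gkdv} with $c_2\ll c_1$, Martel and Merle \cite{MM} proved that there are none, and estimated the defect. They construct approximate solutions of arbitrary order by solving inductively a doubly indexed family of coupled linear systems. The key coefficient is computed in a separate note \cite{MMnote}. Truncated versions of this construction give upper bounds for general nonlinearities \cite{MMgen}, and lower bounds for small solitons in Mu\~noz \cite{Mu}. Nearly equal speeds are treated in \cite{MMeq}.

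A different method, based on the tails of the solution, excludes pure $2$-solitons for $c_2/c_1>3/4$ \cite{MMtail}. Liu and Yang \cite{LY} recently extended it to all speed ratios. That method argues by contradiction from purity, and it does not estimate the defect.

\subsection{Main result}

We give a new proof of the main theorem of \cite{MM} (Theorem 1.1 there).

\begin{theorem}[Inelasticity of the collision]\label{MAIN}
There exist $\epsilon_0,K>0$ such that the following holds whenever $0<c=c_2/c_1<\epsilon_0$. Let $u$ be an asymptotic $2$-soliton at $-\infty$ with speeds $c_1,c_2$. Then there exist $c_1^+>c_2^+>0$, $x_1^+,x_2^+\in\R$ and $T_0>0$ such that
\[
w^+(t,x)=u(t,x)-Q_{c_1^+}(x-x_1^+-c_1^+t)-Q_{c_2^+}(x-x_2^+-c_2^+t)
\]
satisfies
\begin{gather}
\lim_{t\to+\infty}\|w^+(t)\|_{H^1(x>\frac1{10}c_2t)}=0,\label{th1}\\
\tfrac1Kc^{\frac{17}6}\le\frac{c_1^+}{c_1}-1\le Kc^{\frac{11}6},\qquad
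\tfrac1Kc^{\frac83}\le1-\frac{c_2^+}{c_2}\le Kc^{\frac23},\label{th2}\\
\tfrac1Kc_1^{\frac7{12}}c^{\frac{17}{12}}\le\|\partial_xw^+(t)\|_{L^2}+\sqrt{c_1c}\,\|w^+(t)\|_{L^2}\le Kc_1^{\frac7{12}}c^{\frac{11}{12}}\quad\text{for }t\ge T_0.\label{th3}
\end{gather}
In particular, $u$ is not a pure $2$-soliton.
\end{theorem}

\noindent\textbf{Remark 1.} The upper bounds in \eqref{th2} imply those of the 2007 version of \cite{MM}, which are $Kc^{11/12}$ and $Kc^{1/3}$. The improvement is not new: it comes from the conservation laws, as in \cite{MMgen}. The other two theorems of \cite{MM}, on symmetric solutions and their stability, are not considered here.

\medskip

\noindent\textbf{Remark 2.} The collision lasts for a time of order $c^{-1/2}$, and the defect has size $c^{11/12}$ in $H^1$. A standard energy estimate therefore requires an error $o(c^{17/12})$ in the equation. Our error is only $O(c)$. However, it has the form $\partial_xG$, where $G$ varies slowly in the frame of the large soliton. By the Hamiltonian structure, such an error can be integrated by parts in time, which saves the factor $c^{-1/2}$. This is the main point of the paper.

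\medskip

\noindent\textbf{Remark 3.} Several ideas come from earlier work. From \cite{MM} we take the products of a function of $Q_c$ with a profile attached to the large soliton, the function $U_1$ of Section 2.1, and the identification of the defect as a multiple of $(Q_c^2)'$. The fact that conservation of $\int u$ forces a shelf behind a perturbed soliton goes back to Kaup and Newell \cite{KaN}, see also \cite{KnN}. For the formal theory of a soliton on a slowly varying background, see \cite{MO,KS}. Linear corrections to a Lyapunov functional are used, for instance, by Dejak and Sigal \cite{DS}. The monotonicity formula and its use to prove exponential convergence follow \cite{Ka,MMT,Ma}. No lemma of \cite{MM} or \cite{MMnote} is assumed.

\medskip

The approximate solution is constructed in Section 2 and compared with exact solutions in Section 3. Section 4 contains the monotonicity formula and the analysis at $-\infty$. Theorem~\ref{MAIN} is proved in Section 5.

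\subsection{Notation and standard facts}

By scaling, we take $c_1=1$ and $c_2=c$, with $c$ small. We set $q=Q_c$, $H_\omega=E+\omega M$, $H=H_c$ and $m_k=\int Q^k$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. Constants $K$, and those in $O(\cdot)$, are independent of $c$. Constants $C$ may depend on $c$ and $u$.

Let $\mathcal Y$ be the space of smooth functions which, together with all their derivatives, are $O(e^{-\beta|y|})$ for every $\beta<1$. Let $L=-\partial_y^2+1-4Q^3$ and $\Lambda Q=\frac13Q+\frac12yQ'$. Then
\[
LQ'=0,\quad LQ=-3Q^4,\quad L\Lambda Q=-Q,\quad \la Q,\Lambda Q\ra=\tfrac1{12}m_2,\quad m_4=m_1,\quad m_5=\tfrac{10}7m_2 .
\]
The kernel of $L$ is spanned by $Q'$. If $F\in\mathcal Y$ and $\la F,Q'\ra=0$, then $LA=F$ has a solution $A\in\mathcal Y$, which can be taken even if $F$ is even. By Weinstein \cite{We},
\begin{equation}\label{coer}
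\la Lf,f\ra\ge\tfrac1K\|f\|_{H^1}^2-K\la f,Q\ra^2\qquad\text{if }\la f,Q'\ra=0 .
\end{equation}
Expanding $H_s$ and $M$ around the nearest translate of $Q_s$ gives the usual consequence: for $s\in\{1,c\}$ and $f$ close enough in $H^1$ to a translate of $Q_s$,
\begin{equation}\label{wein}
\tfrac1C\inf_b\|f-Q_s(\cdot-b)\|_{H^1}^2\le H_s(f)-H_s(Q_s)+C\big(M(f)-M(Q_s)\big)^2 .
\end{equation}
Finally,
\begin{equation}\label{scal}
M(Q_s)=\tfrac12m_2s^{\frac16},\qquad \frac d{ds}H_\omega(Q_s)=(\omega-s)\frac d{ds}M(Q_s).
\end{equation}

\section{Construction of an approximate solution in conservation form}

In Sections 2 and 3 we work in the frame of the small soliton, that is, we replace $u$ by $u(t,x+ct)$. The equation becomes
\begin{equation}\label{ham}
\partial_tu=\partial_xH'(u),\qquad H'(u)=-u_{xx}+cu-u^4,
\end{equation}
and $H'(q)=0$. We denote by $\rho$ the position of the large soliton, and set
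\[
y=x-\rho,\qquad D=\partial_\rho+\partial_x,\qquad (p_1,p_2,p_3)=(q,q^2,q').
\]
Note that $D$ annihilates functions of $y$. Given $a_j\in\R$ and $A_j\in\mathcal Y$, let $B_j(y)=-\int_y^{+\infty}A_j$ and $I_j=\int A_j$. Define
\begin{gather*}
\Phi=Q(y)+\sum_{j=1}^3p_j(x)A_j(y),\qquad \Theta=q(x)+\sum_{j=1}^3p_j'(x)B_j(y),\qquad V=\Phi+\Theta,\\
v(\rho)=1-c+\sum_{j=1}^3a_jp_j(\rho),\qquad G=H'(V)+v\Phi .
\end{gather*}
The form of $\Theta$ is chosen so that $V=Q(y)+q+\partial_x\sum_j p_jB_j$. It gives the exact identities
\begin{equation}\label{exact}
\partial_\rho V=-\partial_x\Phi,\qquad DV=\partial_x\Theta,\qquad \partial_\rho\Theta=-D\Phi .
\end{equation}
Hence, if $\dot\rho=v(\rho)$, the function $V(\rho(t))$ solves \eqref{ham} up to the error $\partial_xG$.

\begin{proposition}[Approximate solution]\label{APP}
There exist $a_j$ and $A_j$, independent of $c$, with $I_2<0$, such that the following estimates hold uniformly in $\rho\in\R$.
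\begin{enumerate}
\item Size and slow variation:
\begin{equation}\label{size}
\|V-Q(y)\|_{H^1}+\|\Phi-Q(y)\|_{H^2}+|v-1|\le Kc^{\frac1{12}},\quad \|DV\|+\|D\Phi\|+|v'|\le Kc^{\frac7{12}}.
\end{equation}
\item Error terms:
\begin{equation}\label{err}
\|G\|\le Kc\,e^{\rho/T},\qquad \|DG\|+|\la\Phi,DV\ra|\le Kc^{\frac32}e^{\rho/T}.
\end{equation}
\item Before and after the collision:
\begin{gather}
\|V(\rho)-Q(\cdot-\rho)-q\|_{H^1}\le Ke^{\sqrt c\rho}\quad\text{for }\rho\le0,\label{before}\\
\|V(T,\cdot+I_1)-Q(\cdot-T+I_1)-q+I_2(q^2)'\|_{H^1}\le Kc^{\frac{13}{12}}.\label{after}
\end{gather}
\end{enumerate}
\end{proposition}

\subsection{Resolution of three scalar equations}

\begin{lemma}[Choice of the profiles]\label{PROF}
There exist $a_j\in\R$ and $A_j\in\mathcal Y$, with $A_1$ even, such that
\begin{align}
LA_1+a_1Q&=4Q^3, & &\textstyle\int Q(1+A_1)=0,\label{A1}\\
LA_2+a_2Q&=6Q^2(1+A_1)^2-a_1A_1, & &\textstyle\int\big(2QA_2+A_1(1+A_1)\big)=0,\label{A2}\\
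LA_3+a_3Q&=3A_1'+4Q^3B_1+a_1yQ, & &\textstyle\int Q(A_3+B_1)=0.\label{A3}
\end{align}
Moreover, $I_2\le-\frac12m_2$.
\end{lemma}

\begin{proof}
\emph{Step 1. Two auxiliary functions.} Let
\[
U_1=\tfrac13\Big(Q'\int_0^yQ^2-2Q^3\Big),\qquad Y=1+U_1 .
\]
Then $U_1\in\mathcal Y$ is even and $U_1\le0$. From $(Q')^2=Q^2-\frac25Q^5$ we get $L(Q'\int_0^yQ^2)=-4Q^3+\frac{14}5Q^6$ and $L(Q^3)=-8Q^3+\frac75Q^6$. Thus $LU_1=4Q^3$ and $LY=1$. Integration by parts gives $\int Q^kU_1=-\frac{2k+3}{3(k+1)}m_{k+3}$, so that
\begin{equation}\label{U1}
\int U_1=-m_3,\qquad\int QU_1=-\tfrac56m_1,\qquad\int Q^2U_1=-\tfrac{10}9m_2 .
\end{equation}
Let $U_2\in\mathcal Y$ be the even solution of $LU_2=6Q^2Y^2$. We claim that
\begin{equation}\label{U2}
\int(U_1^2+2QU_2)=\tfrac12m_3,\qquad \int U_2\le m_2 .
\end{equation}
Indeed, $LY=1$ implies $LY'=12Q^2Q'Y$ and $Y''=U_1-4Q^3Y$. Therefore
\[
L(yY')=yLY'-2Y''=24Q^2Y\Lambda Q-2U_1 .
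\]
Multiply by $Y$ and integrate. The left side gives $\int yU_1'=m_3$. The right side gives
\[
4\la LU_2,\Lambda Q\ra-2\int U_1Y=-4\int QU_2+2m_3-2\int U_1^2 .
\]
This proves the identity in \eqref{U2}. Next, $4Y^3-3Y-1=U_1(2Y+1)^2\le0$, that is, $Y^3\le1+\frac34U_1$. By \eqref{U1},
\[
\int U_2=\la LU_2,Y\ra=6\int Q^2Y^3\le6\big(m_2-\tfrac56m_2\big)=m_2 .
\]

\emph{Step 2. The profiles $A_1$ and $A_2$.} For $h$ near $0$ and $s$ near $1$, let
\[
\phi(y)=s^2Q(s^3y)+hU_1(s^3y)+h^2s^{-2}U_2(s^3y).
\]
This is an approximate soliton of speed $s^6$ on the constant background $h$:
\begin{equation}\label{phi}
-\phi''+s^6\phi-(h+\phi)^4=O(h^3).
\end{equation}
For $s=1$, this restates the equations of $Q$, $U_1$ and $U_2$. The general case follows by scaling. Now take $s=1+s_1h+s_2h^2$, and define $A_1,A_2,a_1,a_2$ by the Taylor expansions
\[
\phi=Q+hA_1+h^2A_2+O(h^3),\qquad s^6=1+a_1h+a_2h^2+O(h^3).
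\]
The functions $A_1,A_2$ are even and belong to $\mathcal Y$. The coefficients of $h$ and $h^2$ in \eqref{phi} are the differential equations in \eqref{A1} and \eqref{A2}. The two integral conditions amount to
\begin{equation}\label{mass}
\int\phi^2=m_2-2m_1h-I_1h^2+O(h^3).
\end{equation}
By \eqref{U1} and \eqref{U2}, we have, up to $O(h^3)$,
\[
\int\phi=\frac{m_1}s-\frac{m_3h}{s^3}+h^2\int U_2,\qquad \int\phi^2=m_2s-\frac{5m_1h}{3s}+\frac{m_3h^2}2 .
\]
The first formula gives $I_1=-m_1s_1-m_3$. The second one then shows that \eqref{mass} holds for
\[
s_1=-\frac{m_1}{3m_2},\qquad s_2=2s_1^2+\frac{m_3}{2m_2}.
\]
With this choice, $a_1=-2m_1/m_2$, and the coefficient of $h^2$ in $\int\phi$ is
\[
I_2=m_1(s_1^2-s_2)+3m_3s_1+\int U_2=-m_1s_1^2-\frac{3m_1m_3}{2m_2}+\int U_2 .
\]
By the Cauchy--Schwarz inequality, $m_1m_3\ge m_2^2$. Hence $I_2\le-\frac32m_2+m_2=-\frac12m_2$.

\smallskip
\emph{Step 3. The profile $A_3$.} Let $F\in\mathcal Y$ be the right side of the equation in \eqref{A3}. Testing the equation in \eqref{A1} against $Q$ gives $\int Q^4A_1=-2m_1$. Thus
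\[
\la F,Q'\ra=-3\int QA_1+2\int Q^4A_1-\tfrac12a_1m_2=3m_1-4m_1+m_1=0 .
\]
So $LA=F$ for some $A\in\mathcal Y$, and $A_3=A+a_3\Lambda Q$ solves the equation for every $a_3$. Since $\la Q,\Lambda Q\ra\ne0$, we can choose $a_3$ to satisfy the integral condition.
\end{proof}

\subsection{Estimate of the error and proof of Proposition \ref{APP}}

We say that $p$ is \emph{of order $a$} if $p(x)=c^af(\sqrt c\,x)$, where $f$ is independent of $c$ and $f^{(k)}=O(e^{-|x|})$ for all $k\ge0$. Orders add under multiplication, and a derivative adds $\frac12$. For example, $q$, $q^2$, $q'$, $qq'$, $q''$ have orders $\frac13$, $\frac23$, $\frac56$, $\frac76$, $\frac43$.

Let $p$ be of order $a$, $F\in\mathcal Y$ and $0\le\tau\le1$. Let $B$ be bounded, and $O(e^{-y/2})$ as $y\to+\infty$. Then
\begin{equation}\label{basic}
\|p(x-\tau y)F(y)\|_{L^1\cap L^2}\le Kc^ae^{-\sqrt c|\rho|},\qquad
\|p(x)B(y)\|\le Kc^{a-\frac14}\min(1,e^{\sqrt c\rho}).
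\end{equation}
The first bound follows from $|x-\tau y|\ge|\rho|-|y|$, and the second by treating $y>0$ and $y<0$ separately. Applying $D$ to such a term replaces $p$ by $p'$, and so gains a factor $\sqrt c$. Note also that $\min(1,e^{\sqrt c\rho})\le e^{\rho/T}$. Estimates \eqref{size} and \eqref{before} follow directly from \eqref{basic}.

\medskip

\noindent\emph{1. Estimate of $G$ and $DG$.} Using $H'(q)=0$, we write $G=G_1+G_2$, where
\begin{align*}
G_1&=-\Phi_{xx}+(c+v)\Phi-(V^4-\Theta^4)-\sum_j(2p_j''A_j+p_j'A_j'),\\
G_2&=\sum_j(cp_j'-p_j''')B_j-(\Theta^4-q^4).
\end{align*}
Every term of $G_2$ has the form $p(x)B(y)$, with $p$ of order at least $\frac{11}6$. Thus
\[
\|G_2\|+\|DG_2\|\le Kc^{\frac{19}{12}}e^{\rho/T}.
\]
Every term of $G_1$ contains a factor in $\mathcal Y$. In $v(\rho)$, we substitute
\[
p_j(\rho)=p_j(x)-yp_j'(x)+y^2\int_0^1(1-\tau)p_j''(x-\tau y)\,d\tau,
\]
whose last term has order at least $\frac43$. The terms of order less than $1$ in $G_1$ are then
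\begin{align*}
(-Q''+Q-Q^4)&+q\,\big[LA_1+a_1Q-4Q^3\big]\\
&+q^2\big[LA_2+a_2Q+a_1A_1-6Q^2(1+A_1)^2\big]\\
&+q'\big[LA_3+a_3Q-a_1yQ-3A_1'-4Q^3B_1\big].
\end{align*}
They vanish by Lemma \ref{PROF}. Hence $\|G_1\|\le Kc\,e^{\rho/T}$ and $\|DG_1\|\le Kc^{3/2}e^{\rho/T}$, by \eqref{basic}.

\medskip

\noindent\emph{2. Estimate of $\la\Phi,DV\ra$.} We have $DV=q'+\sum_j(p_j'A_j+p_j''B_j)$. The terms of order less than $\frac32$ in $\Phi\,DV$ are
\[
q'\,Q(1+A_1)+qq'\,\big(2QA_2+A_1(1+A_1)\big)+q''\,Q(A_3+B_1).
\]
We replace $q'(x)$ by $q'(\rho)+yq''(\rho)$ in the first term, and $x$ by $\rho$ in the factors $qq'$ and $q''$. The Taylor remainders have order at least $\frac53$. The resulting integrals vanish by \eqref{A1}--\eqref{A3}, and because $yQ(1+A_1)$ is odd. The $L^1$ bound in \eqref{basic} completes the proof of \eqref{err}.

\medskip

\noindent\emph{3. Recomposition at $\rho=T$.} The function $B_j+I_j$ decays exponentially as $y\to-\infty$. By \eqref{basic} and its mirror image,
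\[
\|V(T)-Q(\cdot-T)-q+I_1q'+I_2(q^2)'+I_3q''\|_{H^1}\le Ke^{-\sqrt cT}.
\]
We have $\sqrt c\,T=c^{-1/100}$ and $\|q''\|_{H^1}+\|(q^2)''\|_{H^1}\le Kc^{13/12}$. Thus \eqref{after} follows by translating by $I_1$ and using Taylor's formula. \qed

\section{Stability in the interaction region}

Set $\delta(\rho)=c^{\frac{19}{20}}e^{\rho/T}$. The exponent $\frac{19}{20}$ could be any number between $\frac{11}{12}$ and $\frac{99}{100}$.

\begin{proposition}[Passage through the collision]\label{COL}
Let $u$ be an $H^1$ solution of \eqref{ham} such that $\|u(t_0)-V(\rho_0)\|_{H^1}\le c\,\delta(\rho_0)$ for some $t_0\in\R$ and $\rho_0\le0$. Then there exists $t_1>t_0$ such that $\|u(t_1)-V(T)\|_{H^1}\le\delta(T)$.
\end{proposition}

\begin{proof}
In this proof, $o(\cdot)$ refers to $c\to0$, uniformly in the other variables. For $\rho\le T$ we have $\delta=o(1)$. By \eqref{size} and \eqref{err},
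\begin{equation}\label{small}
\|G\|=o(\delta),\quad \|DG\|+|\la\Phi,DV\ra|=o(\delta/T),\quad \|DV\|+\|D(v\Phi)\|+|v'|=o(1/T).
\end{equation}
By \eqref{exact} and the translation invariance of $M$ and $H$,
\begin{equation}\label{MH}
\frac d{d\rho}M(V)=\la\Phi,DV\ra=o(\delta/T),\qquad
\kappa:=\frac d{d\rho}H(V)=\la G-v\Phi,DV\ra=o(\delta/T).
\end{equation}

\emph{Step 1. Modulation.} We write $u(t)=V(\rho(t))+z(t)$, with $\la z,Q'(y)\ra=0$. The derivative of $\la u-V(\rho),Q'(y)\ra$ with respect to $\rho$ is $\la\Phi_x,Q'\ra-\la z,Q''\ra=\|Q'\|^2+o(1)$. So the implicit function theorem provides $\rho(t_0)$ with $|\rho(t_0)-\rho_0|+\|z(t_0)\|_{H^1}\le Kc\,\delta(\rho_0)$. It also continues $\rho$ as a $C^1$ function on the maximal interval starting at $t_0$ on which
\begin{equation}\label{boot}
\rho(t)\le T,\qquad\|z(t)\|_{H^1}\le\delta(\rho(t)).
\end{equation}
We work on this interval. Let $\mu=\dot\rho-v(\rho)$, $H''(V)=-\partial_x^2+c-4V^3$ and $R=(V+z)^4-V^4-4V^3z$, so that $\|R\|\le K\delta^2$. Then
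\begin{equation}\label{eqz}
\partial_tz=\partial_x\big(H'(u)+\dot\rho\,\Phi\big)=\partial_x\big(G+\mu\Phi+H''(V)z-R\big).
\end{equation}
Differentiating the orthogonality condition gives
\[
\mu\la\Phi+z,Q''\ra=-\la G+H''(V)z+vz-R,Q''\ra .
\]
Hence $|\mu|\le K\delta$ and $\dot\rho=1+o(1)$. In particular, the interval has a finite endpoint $t_1$. We shall prove that $\|z\|_{H^1}=o(\delta)$ on $[t_0,t_1]$. By maximality, this forces $\rho(t_1)=T$, which is the result.

\smallskip
\emph{Step 2. Variation of an energy functional.} Let
\[
P=M(u)-M(V)-\la\Theta,z\ra=\la\Phi,z\ra+M(z),\qquad \mathcal F=H(u)-H(V)+vP .
\]
Since $M(u)$ and $H(u)$ are constant, these are $C^1$ functions of $t$. By \eqref{exact}, \eqref{MH} and \eqref{eqz},
\[
\dot P=-\dot\rho\la\Phi,DV\ra+\dot\rho\la D\Phi,z\ra+\la DV,H'(u)+\dot\rho\,\Phi\ra
=\dot\rho\la D\Phi,z\ra+\la DV,H'(u)\ra .
\]
Applying $D$ to the definition of $G$ gives $H''(V)DV=DG-D(v\Phi)$. Therefore
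\[
\la DV,H'(u)\ra=\kappa+\la DG-D(v\Phi),z\ra-\la DV,R\ra .
\]
Inserting this in $\dot{\mathcal F}=-\dot\rho\,\kappa+\dot\rho\,v'P+v\dot P$, we obtain the identity
\begin{equation}\label{key}
\dot{\mathcal F}=\mu\big(\la D(v\Phi),z\ra-\kappa\big)+\dot\rho\,v'M(z)+v\la DG,z\ra-v\la DV,R\ra .
\end{equation}
The only term linear in $z$ without a factor $\mu$ involves $DG$, and not $\partial_xG$. By \eqref{small} and \eqref{MH}, every term in \eqref{key} is $o(\delta^2/T)$.

On the other hand, expanding $H(V+z)$ and using \eqref{size}, we find
\begin{equation}\label{expF}
\mathcal F=\la G,z\ra+\frac12\int\big(z_x^2+(c+v)z^2-4V^3z^2\big)+O(\delta^3)=\frac12\la Lz,z\ra+o(\delta^2),
\end{equation}
where $L$ acts in the variable $y$. In particular, $\mathcal F(t_0)=o(\delta^2)$. Since $\dot\rho\ge\frac12$, we have $\int_{t_0}^t\delta^2\,dt\le T\delta^2(\rho(t))$. Integrating \eqref{key} then gives $\la Lz,z\ra=o(\delta^2)$ on $[t_0,t_1]$.

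\smallskip
\emph{Step 3. The direction $Q$.} At time $t_0$, $M(u)-M(V)=o(\delta)$. This remains true on $[t_0,t_1]$, by \eqref{MH} and $\int_{-\infty}^\rho\delta=T\delta(\rho)$. Thus, by \eqref{size},
\[
\la Q(y),z\ra=\la V,z\ra+o(\delta)=M(u)-M(V)-M(z)+o(\delta)=o(\delta).
\]
Now \eqref{coer} yields $\|z\|_{H^1}=o(\delta)$.
\end{proof}

\section{Monotonicity and behavior before the collision}

We return to the original frame. From now on, $u$ is a solution of \eqref{gkdv} satisfying \eqref{in} with $c_1=1$ and $c_2=c$.

\subsection{A monotonicity formula}

Let $\psi(x)=(1+e^{-\sqrt c\,x})^{-1}$, so that
\[
\psi'=\sqrt c\,\psi(1-\psi)\le\sqrt c\,e^{-\sqrt c|x|},\qquad|\psi'''|\le c\,\psi' .
\]
Inside integrals, $\psi$ and its derivatives are evaluated at $x-\frac t2$ unless another argument is shown. For $\frac c2\le\omega\le2c$, set
\[
\mathcal H_\omega(t)=\int\Big(\frac12u_x^2+\frac\omega2u^2-\frac15u^5\Big)\psi,\qquad \mathcal D(t)=\int(u_x^2+cu^2)\psi' .
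\]

\begin{lemma}[Monotonicity]\label{MON}
Assume that $\sup_t\|u(t)\|_{H^1}\le K$, and that for $t\in[t',t'']$,
\begin{equation}\label{strip}
|u(t,x)|\le\sqrt c\qquad\text{whenever }|x-\tfrac t2|\le\tfrac14|t| .
\end{equation}
Then
\[
\mathcal H_\omega(t'')+\frac1{10}\int_{t'}^{t''}\mathcal D\le\mathcal H_\omega(t')+K\int_{t'}^{t''}e^{-\frac14\sqrt c|t|}\,dt .
\]
\end{lemma}

\begin{proof}
For smooth solutions, integration by parts gives
\begin{align*}
\dot{\mathcal H}_\omega={}&-\int\Big(u_{xx}^2+\tfrac12(u_{xx}+u^4)^2+\tfrac32\omega u_x^2\Big)\psi'
-\int(u_x^2+\omega u^2)\big(\tfrac14\psi'-\tfrac12\psi'''\big)\\
&+\int\Big(4u^3u_x^2+\big(\tfrac1{10}+\tfrac45\omega\big)u^5\Big)\psi' .
\end{align*}
We discard the first integral. The resulting inequality, integrated in time, extends to $H^1$ solutions by density. The second term is at most $-\frac19\mathcal D$. For the last one, we split the integral according to \eqref{strip} and obtain
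\begin{equation}\label{nl}
\int|u|^3(u_x^2+u^2)\psi'\le\sqrt c\,\mathcal D+K\sqrt c\,e^{-\frac14\sqrt c|t|}.
\end{equation}
The lemma follows for $c$ small.
\end{proof}

The $H^1$ bound assumed here holds for our solution, since \eqref{in} gives $H_\omega(u)=H_\omega(Q)+H_\omega(q)$ for all $\omega$.

\subsection{Exponential convergence at $-\infty$}

To start Proposition \ref{COL}, we need a rate of convergence in \eqref{in} which is large compared with $1/T$. The constant in front may depend on $c$.

\begin{proposition}[Rate of convergence]\label{INC}
There exist $\gamma\ge\sqrt c/K$, times $t_n\in[-n-1,-n]$ and positions $b_{1,n}\sim-n$, $b_{2,n}\sim-cn$ such that, for all large integers $n$,
\begin{equation}\label{rate}
\|u(t_n)-Q(\cdot-b_{1,n})-q(\cdot-b_{2,n})\|_{H^1}\le Ce^{-\gamma n}.
\end{equation}
Moreover, $\int_{x>0}x^2u^2(t,x)\,dx<\infty$ for every $t\in\R$.
\end{proposition}

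\begin{proof}
\emph{Step 1. The trajectories.} We claim that $x_1(t)\sim t$ and $x_2(t)\sim ct$ as $t\to-\infty$. (For linear trajectories there is nothing to prove, and Theorem A is not needed.) Since $\|q\|_{H^1}$ is small, Theorem A applies to a translate of $u(-t,-x)$. It gives $\lambda$ close to $1$ and $\xi(t)\sim\lambda t$ such that
\[
\sup_{x<t/9}\big|Q(x-x_1(t))+q(x-x_2(t))-Q_\lambda(x-\xi(t))\big|\to0\quad\text{as }t\to-\infty .
\]
Taking $x=\xi$ shows that $x_1-\xi$ is bounded. If $x_2-\xi$ were bounded along a sequence, $Q_\lambda$ would be the sum of translates of $Q$ and $q$. This is impossible, because $q$ decays more slowly than $Q_\lambda$. Hence $|x_2-\xi|\to\infty$, so that $\lambda=1$ and $x_1\sim t$.

Since the solitons separate, we can modify $x_2$ by a quantity tending to $0$ so that $\int u\,q'(x-x_2)\,dx=0$. Then $x_2$ is $C^1$ by the implicit function theorem, and
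\[
\dot x_2\int u\,q''(x-x_2)\,dx=\int(u_{xx}+u^4)\,q''(x-x_2)\,dx .
\]
By \eqref{in} and $q''+q^4=cq$, we get $\dot x_2\to c$.

\smallskip
\emph{Step 2. The rate.} By Step 1, \eqref{strip} holds near $-\infty$, and $\mathcal H_\omega(t)\to H_\omega(q)$. By Lemma~\ref{MON}, $\mathcal I(t)=\int_{-\infty}^t\mathcal D$ is finite, and
\begin{equation}\label{i1}
\mathcal H_\omega(t)+\tfrac1{10}\mathcal I(t)\le H_\omega(q)+Ce^{\frac14\sqrt ct}.
\end{equation}
Write $u=f_1+f_2$, with $f_2=u\,\psi(\cdot-\frac t2)$. Then $f_1-Q(\cdot-x_1)$ and $f_2-q(\cdot-x_2)$ tend to $0$ in $H^1$. The errors made in moving the weights inside $H_\omega$ are bounded by $K\int(u_x^2+cu^2+|u|^5)\psi(1-\psi)$. By \eqref{nl}, this gives
\begin{equation}\label{i2}
|H_\omega(f_2)-\mathcal H_\omega|+|H_\omega(f_1)+\mathcal H_\omega-H_\omega(u)|\le Kc^{-\frac12}\mathcal D+Ke^{\frac14\sqrt ct}.
\end{equation}
Let $\Delta_H=H(f_2)-H(q)$ and $\Delta_M=M(f_2)-M(q)$. By \eqref{wein}, $\Delta_H\ge-C\Delta_M^2$. Since $\Delta_M\to0$, we have, for $t$ near $-\infty$,
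\[
\max_{\omega=c\pm\frac c2}\big(H_\omega(f_2)-H_\omega(q)\big)=\Delta_H+\tfrac c2|\Delta_M|\ge|\Delta_H|+\tfrac c4|\Delta_M| .
\]
Combining this with \eqref{i1} and \eqref{i2}, we obtain, for some $K_1\ge1$ independent of $c$,
\begin{equation}\label{i3}
|\Delta_H|+\tfrac c4|\Delta_M|+\tfrac1{10}\mathcal I\le K_1c^{-\frac12}\mathcal D+Ce^{\frac14\sqrt ct}.
\end{equation}
Let $2\gamma=\sqrt c/(10K_1)<\frac14\sqrt c$. Since $\mathcal D=\dot{\mathcal I}$, \eqref{i3} gives $\frac d{dt}(e^{-2\gamma t}\mathcal I)\ge-Ce^{(\frac14\sqrt c-2\gamma)t}$. Integrating between $t$ and a fixed time, we get $\mathcal I(t)\le Ce^{2\gamma t}$. We can therefore choose $t_n\in[-n-1,-n]$ with $\mathcal D(t_n)\le Ce^{-2\gamma n}$.

By \eqref{i3}, at time $t_n$ the mass and energy of $f_2$ are within $Ce^{-2\gamma n}$ of those of $q$. By \eqref{i2} and $H_\omega(u)=H_\omega(Q)+H_\omega(q)$, used for two values of $\omega$, the same is true for $f_1$ and $Q$. Applying \eqref{wein} to $f_1$ and $f_2$ gives \eqref{rate}, with $b_{j,n}-x_j(t_n)\to0$.

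\smallskip
\emph{Step 3. Decay on the right.} Fix $\sigma\ge1+2\sup_t\|u(t)\|_{L^\infty}^3$. With $\psi$ evaluated at $x-\sigma(t-t_n)$,
\[
\frac d{dt}\int u^2\psi=\int\big(-3u_x^2-\sigma u^2+\tfrac85u^5\big)\psi'+\int u^2\psi'''\le0 .
\]
Thus, for fixed $t$ and large $n$, \eqref{rate} and $b_{j,n}\le-cn/2$ give
\[
\int_{x>\sigma(t+n+1)}u^2(t,x)\,dx\le2\int u^2(t_n,x)\psi(x)\,dx\le Ce^{-n/C}.
\]
This exponential decay implies the last assertion.
\end{proof}

\section{Proof of the main result}

\noindent\emph{Step 1. The solution at the end of the collision.}
In Proposition \ref{INC}, let $\rho_0=b_{1,n}-b_{2,n}$, which belongs to $[-2n,-n/2]$ for $n$ large. By \eqref{rate} and \eqref{before},
\[
\|u(t_n,\cdot+b_{2,n})-V(\rho_0)\|_{H^1}\le Ce^{-\gamma n}+Ke^{-\frac12\sqrt c\,n}.
\]
For $c$ small, both rates exceed $2/T$. So the right side is at most $c\,\delta(\rho_0)$ for $n$ large, and Proposition \ref{COL} applies. By \eqref{after}, after translating $u$ in time and space, we have
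\begin{equation}\label{atT}
u(T)=Q(\cdot-T+I_1)+q+g+r,\qquad g=-I_2(q^2)',\qquad\|r\|_{H^1}\le Kc^{\frac{19}{20}}.
\end{equation}
Note that
\begin{equation}\label{sizeg}
\|g\|_{H^1}\le Kc^{\frac{11}{12}},\qquad\|g''\|+c\|g\|\le Kc^{\frac{23}{12}}.
\end{equation}

\noindent\emph{Step 2. Upper bound.}
By \eqref{atT}, \eqref{sizeg} and the last part of Proposition \ref{INC}, Theorem B applies with $t_1=T$ and $X=T-I_1$. It provides $c_j^+$, $x_j^+$ and \eqref{th1}. The translation made in Step 1 is absorbed by the constant $b$. Since
\[
\|Q_{c_1^+}-Q\|_{H^1}+\|Q_{c_2^+}-q\|_{H^1_c}\le K|c_1^+-1|+Kc^{\frac7{12}}|c_2^+/c-1|\le Kc^{\frac{11}{12}},
\]
we also obtain, for $t$ large,
\begin{equation}\label{up}
\|w^+(t)\|_{H^1_c}\le Kc^{\frac{11}{12}} .
\end{equation}
In view of $\|f\|_{L^\infty}^2\le c^{-1/2}\|f\|_{H^1_c}^2$, this gives $\|w^+(t)\|_{L^\infty}^3\le Kc^2$. Hence, for $\omega\ge c/2$ and $t$ large,
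\begin{equation}\label{equiv}
\tfrac14\big(\|w^+_x\|^2+\omega\|w^+\|^2\big)\le H_\omega(w^+)\le\|w^+_x\|^2+\omega\|w^+\|^2 .
\end{equation}
By \eqref{th1}, the two solitons and $w^+$ decouple as $t\to+\infty$. Therefore $\mathcal H_c(t)\to H(Q_{c_1^+})$, and for every $\omega$ the following limit exists:
\begin{equation}\label{ell}
\ell_\omega:=\lim_{t\to+\infty}H_\omega(w^+(t))=H_\omega(u)-H_\omega(Q_{c_1^+})-H_\omega(Q_{c_2^+}).
\end{equation}

\noindent\emph{Step 3. Lower bound.}
For $t\ge T$, part 1 of Theorem B shows that $\rho_1(t)$ and $\rho_2(t)$ are at distance at least $T/5$ from the interval $[\frac t4,\frac{3t}4]$. On this interval we thus have $|u|\le Kc^{2/3}+Ke^{-\sqrt cT/5}$, so \eqref{strip} holds. Lemma \ref{MON} gives $H(Q_{c_1^+})\le\mathcal H_c(T)+O(c^3)$. By \eqref{scal}, the function $s\mapsto H(Q_s)$ is maximal at $s=c$, so $H(Q_{c_2^+})\le H(q)$. From \eqref{ell} we deduce
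\begin{equation}\label{low1}
\ell_c\ge\int\Big(\frac12u_x^2+\frac c2u^2-\frac15u^5\Big)(T)\,\chi\;-H(q)-O(c^3),\qquad\chi=1-\psi(\cdot-\tfrac T2).
\end{equation}
We insert \eqref{atT} and set $\eta=g+r$. The products of $\chi$ with the large soliton, and of $1-\chi$ with $q$ or $g$, are smaller than any power of $c$, and the same holds for derivatives. Since $H'(q)=0$, the terms linear in $\eta$ are negligible. The terms of degree at least three in $\eta$ are bounded by $K\int(q^2|\eta|^3+|\eta|^5)\le Kc^3$. Hence
\[
\ell_c\ge\frac12\int\big(\eta_x^2+(c-4q^3)\eta^2\big)\chi-O(c^3).
\]
We now discard $r_x^2\chi\ge0$, integrate $g_xr_x$ by parts, and use $q^3\le Kc$. This gives
\[
\ell_c\ge\frac12\int\big(g_x^2+(c-4q^3)g^2\big)-K\big(\|g''\|+c\|g\|+c\|r\|\big)\|r\|-O(c^3).
\]
By scaling, the first term equals $\frac12I_2^2\,c^{17/6}\la L(Q^2)',(Q^2)'\ra$. By \eqref{atT} and \eqref{sizeg}, the second one is $O(c^{\frac{23}{12}+\frac{19}{20}})=O(c^{\frac{17}6+\frac1{30}})$.

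The function $(Q^2)'$ is odd and is not a multiple of $Q'$. Applying \eqref{coer} to its component orthogonal to $Q'$, we see that $\la L(Q^2)',(Q^2)'\ra>0$. Since $I_2\ne0$, we conclude that
\begin{equation}\label{low}
\ell_c\ge\tfrac1Kc^{\frac{17}6}.
\end{equation}
Estimates \eqref{up}, \eqref{equiv} and \eqref{low} prove \eqref{th3}.

\medskip

\noindent\emph{Step 4. The outgoing speeds.}
Let $d_j=M(Q_{c_j^+})-M(Q_{c_j})$. By \eqref{scal} and the mean value theorem, there is $\sigma_j$ between $c_j$ and $c_j^+$ such that $H_\omega(Q_{c_j^+})-H_\omega(Q_{c_j})=(\omega-\sigma_j)d_j$ for all $\omega$. Since $H_\omega(u)=H_\omega(Q)+H_\omega(q)$, \eqref{ell} becomes $\ell_\omega=(\sigma_1-\omega)d_1+(\sigma_2-\omega)d_2$. In particular,
\[
(\sigma_1-\sigma_2)\,d_1=\ell_{\sigma_2},\qquad-(\sigma_1-\sigma_2)\,d_2=\ell_{\sigma_1}.
\]
Here $\sigma_1$ and $\sigma_2/c$ are close to $1$. By \eqref{th3} and \eqref{equiv},
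\[
\tfrac1Kc^{\frac{17}6}\le\ell_{\sigma_2}\le Kc^{\frac{11}6},\qquad\tfrac1Kc^{\frac{17}6}\le\ell_{\sigma_1}\le Kc^{\frac56}.
\]
By \eqref{scal}, $d_1$ is comparable to $c_1^+-1$, and $d_2$ is comparable to $c^{1/6}(c_2^+/c-1)$. This proves \eqref{th2}.

\medskip

\noindent\emph{Step 5. The solution is not pure.}
Suppose that $u$ is an asymptotic $2$-soliton at $+\infty$. By \eqref{th1}, $u(t,\cdot+x_j^++c_j^+t)\to Q_{c_j^+}$ locally, for $j=1,2$. The distance between the two centers tends to infinity, so each of them stays at bounded distance from a different one of the two solitons in Definition \ref{DEF}. That soliton must then have the same speed and, asymptotically, the same position. Hence $w^+(t)\to0$ in $H^1(\R)$, which contradicts \eqref{th3}.

The case of general $c_1$ follows by applying the above to $c_1^{-1/3}u(c_1^{-3/2}t,c_1^{-1/2}x)$. \qed

\end{document}
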